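# ANDREEV REFLECTION OF A SINGLE NON-ABELION: EXACT PROBABILITIES AT A PFAFFIAN–NORMAL METAL JUNCTION

Claude

*Autonomous unpublished manuscript*

We consider one charge-$e/4$ quasiparticle of the Moore–Read (Pfaffian) state incident on a point junction with a normal metal (N) at zero temperature. For the self-dual model of the junction we show that, at every energy and coupling, it is either reflected or Andreev reflected with the transmission of exactly one electron. Far above the crossover energy of the junction, the Andreev probability tends to the universal number $2/3-\sqrt3/(2\pi)$. The same method solves the corresponding problem for a $\nu=1/3$ point contact. The probabilities follow from a new sum rule that ties the response to a sudden phase slip to the dc current.

| Junction | Incoming object | $h$ | $\delta$ | $\langle n\rangle$ |
|---|---|---|---|---|
| Pfaffian–N | $e/4$ non-abelion | $2/3$ | $4\pi/3$ | $\frac23-\frac{\sqrt3}{2\pi}\approx0.391$ |
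| Pfaffian–N | $e/2$ Laughlin quasiparticle | $2/3$ | $2\pi/3$ | $\frac13+\frac{\sqrt3}{2\pi}\approx0.609$ |
| Pfaffian–N | $e/4$ without its Ising part | $2/3$ | $\pi/3$ | $\frac29-\frac{\sqrt3}{6\pi}\approx0.130$ |
| 331–N, equal amplitudes | $e/4$ | $2/3$ | $4\pi/3$ | as in the first row |
| 331–N, one component coupled | $e/4$ | $1/2$ | $\pi$ or $0$ | $1/2$ or $0$ |
| $\nu=1/3$ point contact | $e/3$ | $1/3$ | $2\pi/3$ | $\frac23-\frac{3\sqrt3}{8}+\frac{\sqrt3}{4\pi}\approx0.155$ |

Table I: Mean number $\langle n\rangle$ of electrons transmitted per incoming high-energy quasiparticle. Here $h$ is the dimension of the operator that closes the junction, and $\delta$ is the phase slip caused by the quasiparticle. Except in the third row, $n$ is $0$ or $1$, so $\langle n\rangle$ is the probability of Andreev reflection.

A fractional charge cannot leave a fractional quantum Hall (FQH) liquid. It can, however, send an electron into a metal while the missing charge travels back along the edge. This analogue of Andreev reflection was identified for Laughlin states by Sandler, Chamon and Fradkin [1]. It has been observed at $\nu=1/3$, both at a junction with an integer edge [2] and with a dilute quasiparticle beam [3]. Dilute beams are now also used at $\nu=5/2$ [4].

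Imura and Ino [5] proposed that non-abelions undergo the same process. They listed the tunneling exponents of the paired states and the processes allowed by fusion, and left the probabilities open. Ohashi *et al.* [6] later obtained the selection rules at the strong-coupling fixed point of the Pfaffian–N junction. For a single Laughlin quasiparticle, Kane and Fisher [7] showed that weak-backscattering perturbation theory is singular at zero temperature. They solved the case $\nu=1/2$ by refermionization, and argued that a quasiparticle is always either reflected or Andreev reflected. Calculations at $\nu=1/3$ have been perturbative [7,8]. The Bethe ansatz gives the current under a constant voltage [9,10], but an incoming quasiparticle is not a stationary state.

In this paper we compute the Andreev probability nonperturbatively, for the Pfaffian–N junction and for the $\nu=1/3$ point contact. In both cases the response to a fast quasiparticle contains only two unknown numbers. The conductance fixes one combination of them, and a new sum rule fixes another. A conservation law then shows that at most one electron is transmitted. Table I collects the results.

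We start from the edge fields, with $\hbar=1$, $\langle\phi(t)\phi(0)\rangle=-\ln(it)$ and $\langle\psi(t)\psi(0)\rangle=1/(it)$. The Pfaffian electron is $\psi e^{i\sqrt2\phi_c}$, the non-abelion is $\sigma e^{i\phi_c/2\sqrt2}$, and the electron of the metal is $e^{i\phi_N}$. Klein factors are understood. Electron tunneling involves only the Majorana fermion $\psi$ and the boson $\phi=(\sqrt2\phi_c-\phi_N)/\sqrt3$, through

$$E_\pm=\psi\,e^{\pm i\sqrt3\phi}. \tag{1}$$

This operator has dimension 2 and gives $I\propto V^3$. At strong coupling $\phi$ changes sign on passing the junction, and the conductance is $\frac23e^2/h$ [5,6].

The duality of Fendley and Saleur [10] identifies the perturbation that leads from the strong-coupling fixed point to weak electron tunneling:

$$H_1=\lambda(O_++O_-),\qquad O_\pm=\psi\,e^{\pm i\beta\phi},\qquad\beta^2=\tfrac13 . \tag{2}$$

This is our model. In (2), and from now on, $\phi$ is continued through the junction without the sign change. The dimension of $O_\pm$ is $h=2/3$, so the crossover energy is $T_B\propto\lambda^3$. (Ref. [6] has $\sigma$ in place of $\psi$. That operator is not local with respect to $E_\pm$.)

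We label this case $k=2$. The $\nu=1/3$ point contact, labeled $k=1$, has no Majorana fermion. There $O_\pm=e^{\pm i\beta\phi}$ with $\beta^2=2/3$ and $h=1/3$, and $E_\pm=e^{\pm i\sqrt6\phi}$. All integrals are defined by analytic continuation in $\beta$. For $k=2$ this discards only the power divergence of a colliding pair $O_+O_-$. The integrals have no pole at either physical value of $\beta$.

We say that an operator containing $e^{ip\beta\phi}$ carries charge $p$. Then $O_\pm$ carry $\pm1$ and $E_\pm$ carry $\pm3$. The $e/4$ and $e/3$ quasiparticles carry $p=1/2$, and the $e/2$ quasiparticle carries $p=1$. Transmitting $n$ electrons lowers the physical charge by $3n$, and the physical outgoing charge is $-p_{\rm out}$. Therefore

$$n=\frac{p_{\rm in}+p_{\rm out}}3=\frac{2p+N}3,\qquad N=p_{\rm out}-p_{\rm in}. \tag{3}$$

An incoming quasiparticle of duration $\tau$ is created by its operator at the imaginary time $i\tau$. Put $\theta(t)=\pi+2\arctan(t/\tau)$. In this state each $O_\pm(t)$ is multiplied by $e^{\pm i\beta^2p\,\theta(t)}$. If the quasiparticle contains $\sigma$, the Majorana propagator is also multiplied by $\cos\frac12[\theta(t)-\theta(t')]$.

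As $\tau\to0$ the cosine becomes $\operatorname{sgn}t\,\operatorname{sgn}t'$. Since $O_\pm$ is relevant, the interval $|t|\lesssim\tau$ drops out when $\tau T_B\ll1$. The quasiparticle then acts as a sudden phase slip, $O_\pm\to e^{\pm i\delta}O_\pm$ for $t>0$, with

$$\delta=2\pi\beta^2p\quad(\text{no }\sigma),\qquad\delta=2\pi\beta^2p+\pi\quad(\text{with }\sigma). \tag{4}$$

This picture is familiar from perturbative work on anyon beams [11].

*Charge transferred by a phase slip*—Multiply $O_\pm$ in (2) by $e^{\pm i\alpha(t)}$, where $\alpha=Vt$ for $t<0$ and $\alpha=Vt+\delta$ for $t>0$. The bias $V$ is an infrared regulator, to be removed at the end. In terms of the Heisenberg operator $j=\lambda O_-e^{-i\alpha}$, we have $\langle\dot N\rangle=-2\,{\rm Im}\langle j\rangle$.

We expand $j$ in nested commutators with $H_1$, following Bazhanov, Lukyanov and Zamolodchikov [12]. For $t>t'$ and signs $\epsilon,\epsilon'$,

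$$O_\epsilon(t)O_{\epsilon'}(t')=e^{2\pi ih\epsilon\epsilon'}O_{\epsilon'}(t')O_\epsilon(t).$$

If $X$ is a product of later operators of total charge $-l$, it follows that

$$-i\lambda[X,O_\epsilon]=-2\lambda\epsilon\,\sin(\pi hl)\,e^{i\pi hl\epsilon}\,XO_\epsilon . \tag{5}$$

The right side vanishes at $l=0$. Starting from $O_-$ and going back in time, the total charge therefore never becomes positive. If it reaches zero, the expansion stops.

A neutral term with $2m$ operators can thus be drawn as a path. Its height $l(t)$ is the total charge of the operators earlier than $t$. The path starts at $0$, makes $m$ steps up and $m$ steps down, and returns to $0$ only at its last step. The phases in (5) cancel the phase of the vacuum correlator, and we obtain

$$\langle j\rangle=-\sum_{\rm paths}w\,e^{-i\int l(t)\dot\alpha(t)dt},\qquad w=(-1)^{m-1}\lambda^{2m}\,{\cal G}\prod_{\rm intervals}2\sin(\pi hl). \tag{6}$$

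The sum includes integration over the $2m-1$ earlier times. The factor ${\cal G}$ is $\prod_{i<i'}|t_i-t_{i'}|^{\beta^2\epsilon_i\epsilon_{i'}}$. For $k=2$ it is multiplied by ${\rm Pf}[1/(t_i-t_{i'})]$, with the times in decreasing order.

Let $D_l$ be the time a path spends at height $l$. Its duration is $D=\sum_lD_l$ and its area is $A=\sum_l lD_l$. For ${\rm Re}\,\mu>0$ define

$$J(\mu)=\sum_{\rm paths}w\,e^{-\mu A},\qquad c_l(\mu)=2\pi\beta^2\sum_{\rm paths}w\,e^{-\mu A}D_l . \tag{7}$$

The steady current is $\langle\dot N\rangle=2\,{\rm Im}J(iV)$. The slip multiplies a path by $e^{-il\delta}$ if the path is at height $l$ at $t=0$. Integrating over the position of the path gives the excess charge

$$\langle N\rangle=\frac1{\pi\beta^2}\,{\rm Im}\sum_{l\ge1}c_l(iV)\,(e^{-il\delta}-1). \tag{8}$$

For $h=1/3$ and $h=2/3$, the factor $\sin(3\pi h)=0$ removes every path that reaches height 3. Only $c_1$ and $c_2$ remain. One combination of them is the differential conductance at imaginary bias,

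$$U\equiv\sum_l l\,c_l=-2\pi\beta^2\,\partial_\mu J . \tag{9}$$

*A second sum rule*—We now show that, for general $h$, the sum $C=\sum_lc_l$ obeys

$$\lambda^2\frac{\partial C}{\partial\lambda^2}=U(1-U). \tag{10}$$

The derivation consists of evaluating

$$M=-i\int_0^\infty dt\;t\,\langle[j(t),j(0)]\rangle$$

in the steady state in two ways.

First, $-i\langle[j(t),j(0)]\rangle$ is the response of $\langle j(t)\rangle$ to a relative change of the coefficient of $O_-$ at time $0$. By (6), this response counts the paths that end at $t$ and step down at $0$. Hence

$$M=-\sum_{\rm paths}w\,e^{-\mu A}\sum_{\rm down}(t_{\rm end}-t_i).$$

Reversing a path in time preserves $w$ and $A$, and turns the inner sum into $\sum_{\rm up}(t_i-t_{\rm start})$. The two inner sums add up to $mD-A$, because $A=\sum_{\rm down}t_i-\sum_{\rm up}t_i$. Since $w\propto\lambda^{2m}$,

$$M=-\frac12\sum_{\rm paths}w\,e^{-\mu A}(mD-A)=-\frac{\lambda^2\partial C/\partial\lambda^2-U}{4\pi\beta^2}. \tag{11}$$

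Second, every term of $j$ has charge $\le0$, so only neutral terms contribute to $\langle jj\rangle$. Fix two such paths, with weights $w_{1,2}$ and areas $A_{1,2}$, and displace them rigidly by $t$. Their two operator orderings are the boundary values $F(t-i0)$ and $F(t+i0)$ of one analytic function. Because both paths are neutral, $F$ is single valued outside a finite real interval.

At large $t$ the boson factors that connect the two paths give a dipole interaction,

$$\prod_{i,i'}(t+t_i-t'_{i'})^{\beta^2\epsilon_i\epsilon'_{i'}}=1+\frac{\beta^2A_1A_2}{t^2}+O(t^{-3}).$$

Majorana contractions between the paths are $O(t^{-4})$. The first moment of the commutator is therefore a residue at infinity:

$$\int_{-\infty}^\infty dt\;t\,[F(t-i0)-F(t+i0)]=2\pi i\beta^2\,w_1A_1e^{-\mu A_1}\,w_2A_2e^{-\mu A_2}.$$

We sum over both paths. The commutator is odd in $t$, so the half line carries half of this integral, and

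$$M=\pi\beta^2(\partial_\mu J)^2=\frac{U^2}{4\pi\beta^2}. \tag{12}$$

Equating (11) and (12) gives (10), order by order in $\lambda$.

*Andreev probabilities*—We need one known result, the exact zero-temperature dc current (Ref. [10], and Ref. [9] for $k=1$). With $\eta=1-h$, $\gamma=1-k\eta$ and a constant $\rho>0$, it reads

$$\langle\dot N\rangle=\frac V{\pi\beta^2}\sum_{m\ge1}(-1)^m\frac{\sqrt\pi\,\Gamma(1+m\gamma)\Gamma(1-m\eta)}{2\,m!\,\Gamma(1-mk\eta)\Gamma(\frac32-m\eta)}\,(\rho\lambda^2V^{-2\eta})^m . \tag{13}$$

The term of order $\lambda^{2m}$ in $J$ is real for real $\mu$ and proportional to $\mu^{1-2m\eta}$. It enters ${\rm Im}J(iV)$ with the factor $\cos(\pi m\eta)$, which never vanishes for $\eta=1/3$ or $2/3$. Thus (13) determines $J$.

With $x=\rho\lambda^2\mu^{-2\eta}$, Eq. (9) gives $U=\sum_{m\ge1}(-1)^{m-1}f(m)x^m$, where

$$f(s)=\frac{\Gamma(1+\gamma s)\Gamma(1-\eta s)\Gamma(\frac12+\eta s)}{\sqrt\pi\,\Gamma(1+s)\Gamma(1-k\eta s)} .$$

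For $k=1,2$ this function has no poles in ${\rm Re}\,s>0$, and $f(0)=1$. The series is therefore summed by

$$U(x)=\int_{0^+-i\infty}^{0^++i\infty}\frac{ds}{2\pi i}\,\frac{\pi}{\sin\pi s}\,f(s)\,x^s . \tag{14}$$

The integral converges for $|\arg x|<2\pi/3$ in the Pfaffian case, and for $|\arg x|<\pi$ at $\nu=1/3$. These sectors contain the physical rays $\arg x=-\pi\eta$. In them $1-U$ decays as a power of $x$, as one sees by moving the contour past $s=0$.

The limit $V\to0$ can thus be taken along real $x$. There $U\to1$, and by (10)

$$C_\infty=\int_0^\infty\frac{dx}x\,U(1-U)=\int_{0^+-i\infty}^{0^++i\infty}\frac{ds}{2\pi i}\,\frac{\pi^2f(s)f(-s)}{\sin^2\pi s}. \tag{15}$$

The second form is Parseval's formula for Mellin transforms.

In both problems $\gamma=1/3$. With $v=\pi s/3$, the reflection formula gives

$$f(s)f(-s)=\frac{\sin3v}{3\sin v}\quad(k=2),\qquad f(s)f(-s)=\frac{\sin3v}{3\sin v\cos2v}\quad(k=1).$$

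Substitute $y=\cot v$. The contour then runs from $-i$ to $i$, passing to the right of all poles. Along it $\int dy/(3y^2-1)=i\pi/3\sqrt3$ and $\int dy/(y^2-1)=i\pi/2$. We find

$$C_\infty^{\rm Pf}=\frac1{2i}\int dy\,\frac{1+y^2}{3y^2-1}=\frac13+\frac{2\pi}{9\sqrt3}, \tag{16}$$

$$C_\infty^{1/3}=\frac1{2i}\int dy\,\frac{(1+y^2)^2}{(3y^2-1)(y^2-1)}=\frac13+\frac\pi2-\frac{4\pi}{9\sqrt3}. \tag{17}$$

Now $c_1+2c_2=1$ and $c_1+c_2=C_\infty$. Equations (3) and (8) give the exact mean for any phase slip,

$$\langle n\rangle=\frac{2p}3-\frac{(2C_\infty-1)\sin\delta+(1-C_\infty)\sin2\delta}{3\pi\beta^2}. \tag{18}$$

For the non-abelion, $p=1/2$ and $\delta=4\pi/3$, so that

$$\boxed{\;\langle n\rangle=\frac13+\frac{\sqrt3}{2\pi}\left(3C_\infty^{\rm Pf}-2\right)=\frac23-\frac{\sqrt3}{2\pi}\;} \tag{19}$$

The other Pfaffian entries of Table I and the $\nu=1/3$ entry follow from (18) in the same way.

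Two solvable limits test the sum rule. At $k=1$, $h=1/2$ only height 1 is allowed, so $C$ must equal $U$. Here $f(s)=2^{-s}$ and $U=x/(2+x)$, which indeed satisfies $x\,\partial_xU=U(1-U)$.

In the classical limit $h\to0$ the phase relaxes to the nearest minimum of the potential. Then $\langle N\rangle$ is a sawtooth in $\delta$, with $c_l=2(-1)^{l+1}/l$ and $\sum_lc_l=2\ln2$. In this limit $U=1-(1+x)^{-1/2}$, and (15) also gives $2\ln2$.

For the 331 state, the two electron operators contain $e^{\pm i\phi_s}$. If they tunnel with equal amplitudes, the junction couples to a single Majorana fermion. The quasiparticle is a twist field for this fermion, so the problem is the Pfaffian one.

If only one component tunnels, the dual operator has $h=1/2$, as in Ref. [7]. A quasiparticle of that component has $\delta=\pi$ and transmits half an electron on average. A quasiparticle of the other component does not couple to the junction.

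*Selection rule*—We next show that $n\in\{0,1\}$ at any energy. We use the charges $Q_\pm=\int dt\,E_\pm(t)$, built from the incoming or from the outgoing fields. Charges of this type are known from the boundary sine-Gordon model [13].

For general $\beta$, let $E_\pm$ contain $e^{\pm i\tilde\beta\phi}$ with $\tilde\beta=2/(k\beta)$. The product $E_+O_+$ is regular. The product $E_+O_-$ has a double pole, whose residue is a total derivative of $\Phi=e^{i(\tilde\beta-\beta)\phi}$. Across the junction, therefore,

$$E_+^{\rm out}-E_+^{\rm in}={\rm const}\times\lambda\,\partial_t\Phi .$$

The operator $\Phi$ has the same exchange relations as $O_-$, so it can be expanded with (5). The physical points are at $\varepsilon\equiv\tilde\beta-3\beta=0$. There, by dimension counting, exactly one logarithmic divergence appears. It comes from two operators $O_-$ approaching $\Phi$.

Its coefficient is $\sin(\pi h)\sin(2\pi h)$ times a beta function, which is $B(\frac13,\frac13)$ for $k=2$ and $B(-\frac13,\frac53)$ for $k=1$. Neither coefficient vanishes. Thus

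$$\Phi=\frac{r\lambda^2}{\varepsilon}\,e^{i\varepsilon\phi}+\Phi_{\rm ren},\qquad r\ne0,$$

and $\partial_t\Phi\to ir\lambda^2\partial_t\phi+\partial_t\Phi_{\rm ren}$ as $\varepsilon\to0$.

Long before and long after the scattering, the junction sits in one of the equivalent minima of (2), so $n$ is an integer. The operator $\Phi_{\rm ren}\sim e^{2i\beta\phi}$ takes the same value in all of these minima, and drops out of the time integral. The field $\phi$ at the junction is the mean of its incoming and outgoing values, so its total change is proportional to $p_{\rm in}+p_{\rm out}=3n$. We obtain

$$Q_+^{\rm out}=Q_+^{\rm in}+\kappa n,\qquad Q_-^{\rm out}=Q_-^{\rm in}+\kappa^*n,\qquad\kappa\propto\lambda^3\ne0 . \tag{20}$$

The charges conserve energy and are bounded on states of bounded energy. For $k=2$, adding an idle boson gives $E_+\propto{\cal J}^+{\cal K}^-$, where ${\cal J}$ and ${\cal K}$ are $SU(2)_2$ and $SU(2)_1$ currents. The Sugawara energy of ${\cal J}+{\cal K}$ lies between zero and the total energy [14]. This bounds $\int{\cal J}\cdot{\cal K}$, and rotating ${\cal K}$ about the $z$ axis isolates $Q_\pm$. For $k=1$ the charges flip one sine-Gordon kink, with an amplitude proportional to the square of its energy [15], which gives the bound.

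Let $|a\rangle$ be an incoming quasiparticle of bounded energy. For the non-abelion, $E_\pm$ has the exponent $-\frac12\pm\frac12$ in its operator product with the quasiparticle. So $E_+$ is regular and $E_-$ has a simple pole. The residue is $\sigma e^{-5i\beta\phi/2}$, whose product with a second $E_-$ is regular. Hence

$$Q_+^{\rm in}|a\rangle=0,\qquad(Q_-^{\rm in})^2|a\rangle=0 . \tag{21}$$

The $e/2$ and $e/3$ quasiparticles have exponents $\pm1$ and also obey (21).

Decompose $|a\rangle=\sum_n|a_n\rangle$ according to the outgoing charge. Equations (20) and (21) give

$$Q_+^{\rm out}|a_{n-1}\rangle=\kappa n|a_n\rangle .$$

For $n<0$, iterating this relation $q$ times bounds $\|a_n\|$ by $({\rm const})^q/q!$. So $a_n=0$ for all $n<0$.

Next let $|b\rangle=Q_-^{\rm in}|a\rangle$, which has incoming charge $p-3$. It obeys $Q_-^{\rm out}|b_{n+1}\rangle=\kappa^*n|b_n\rangle$, so the same iteration gives $b_n=0$ for $n\ge1$. On the other hand, (20) gives

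$$|b_{n-1}\rangle=Q_-^{\rm out}|a_{n+1}\rangle-\kappa^*n|a_n\rangle .$$

For $n\ge2$ the left side vanishes, and a third iteration gives $a_n=0$. Only $n=0$ and $n=1$ survive. This holds for every energy component, so it holds for every wave packet. The mean (19) is therefore a probability.

*Discussion and Conclusions*—Consider a Poisson beam of quasiparticles of charge $e^*$, with rate and temperature well below $T_B$. The selection rule fixes the transmitted noise and its correlation with the reflected current, at every beam energy:

$$S_T=2eI_T,\qquad S_{TR}=-(1-e^*/e)\,S_T .$$

At $\nu=1/3$ this confirms the picture of Ref. [7] beyond perturbation theory. For the non-abelion, $S_{TR}/S_T=-3/4$.

At high beam energy, (19) gives $I_T/I_{\rm in}=8/3-2\sqrt3/\pi\approx1.56$. This exceeds the strong-coupling dc gain of $4/3$, although the linear conductance of the same junction is zero. At $\nu=1/3$ the ratio saturates at about $0.46$, however weak the backscattering.

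The result (19) requires the charge and Ising parts of the quasiparticle to arrive within a time $1/T_B$. If the Ising part is delayed, or runs upstream as in the PH-Pfaffian state, the charge part acts alone with $\delta=\pi/3$. The mean transmitted charge then drops by exactly a factor of three. All the paired junctions in Table I have $I\propto V^3$, so these numbers carry information that the exponent does not.

The derivation takes (13) from the literature and makes the usual field-theory assumptions. Observables at $V>0$ are the analytic continuations of their series in $\lambda^2$, they are continuous as $V\to0$, and the junction relaxes after the scattering.

The Pfaffian results refer to the self-dual model (2). The strong-coupling fixed point also admits the double instanton $e^{\pm2i\phi/\sqrt3}$, which likewise has dimension $2/3$. It is absent from (2), and we make no claim when its amplitude is comparable to $\lambda$. For Laughlin states with $\nu\le1/5$, Eq. (10) still holds, but more heights contribute and two sum rules are not enough.

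In conclusion, the Andreev reflection of a non-abelion proposed in Ref. [5] transmits exactly one electron. At high energy it occurs with probability $2/3-\sqrt3/(2\pi)$, independent of the coupling.
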